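\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\CDes}{CDes}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\CDT}{CDT}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\W}{\mathrm{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title[A Determinant Proof of Refined Cyclic Sieving on Words]
  {A Determinant Proof of \\ Refined Cyclic Sieving on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ahlbach--Swanson \cite{AS18} showed that the cyclic sieving phenomenon (CSP)
  for the major index on words of fixed content persists when the
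  \textit{cyclic descent type} is fixed as well.

  We give a short, self-contained proof. Replace the weak ascents and descents
  of a word by two $d \times d$ matrices which commute up to a primitive $d$-th
  root of unity. Inserting a new largest letter then acts on these matrices by
  a substitution. Up to sign, their determinants undergo the same substitution
  with every variable raised to the $d$-th power, and the theorem follows by
  comparing coefficients.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The \textit{cyclic sieving phenomenon} of Reiner, Stanton, and White
\cite{RSW04} occurs when a generating function, evaluated at roots of unity,
counts the fixed points of a cyclic action. Rotation of words was one of the
first examples. Sagan's survey \cite{Sag11} describes many others, and later
work on rotation includes \cite{ALP19,Gor19,Gos24}. This note gives a new proof
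of a theorem of Ahlbach and Swanson \cite{AS18} on rotation and cyclic descents.

\begin{defn}
  Let a cyclic group $C_n = \langle \sigma_n \rangle$ of order $n$ act on a
  finite set $W$, let $f(q) \in \mathbb{N}[q]$, and let $\omega_n$ be a
  primitive $n$-th root of unity. The triple $(W, C_n, f(q))$
  \textit{exhibits the CSP} if, for each integer $k$, exactly $f(\omega_n^k)$
  elements of $W$ are fixed by $\sigma_n^k$.
\end{defn}

For a finite set of words $W$, put
$W^{\maj}(q) \coloneqq \sum_{w \in W} q^{\maj(w)}$. Let $\W_\alpha$ be the set
of words with content $\alpha \vDash n$, on which $C_n$ acts by rotation.
(Terminology for words is collected in Section~\ref{sec:comb}.)

\begin{thm}[{\cite[Proposition~4.4]{RSW04}}]
  \label{thm:rsw}
  For every $\alpha \vDash n$, the triple
  $(\W_\alpha, C_n, \W_\alpha^{\maj}(q))$ exhibits the CSP.
\end{thm}

Ahlbach and Swanson say that a CSP is \textit{refined} by a $C_n$-stable subset
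if that subset exhibits the CSP with the same statistic. Their main theorem
concerns the subset $\W_{\alpha,\delta} \subset \W_\alpha$ of words with cyclic
descent type $\delta$.

\begin{thm}[{\cite{AS18}}]
  \label{thm:main}
  For every $\alpha \vDash n$ and every composition $\delta$, the triple
  \[ (\W_{\alpha,\delta}, C_n, \W_{\alpha,\delta}^{\maj}(q)) \]
  exhibits the CSP, and so refines $(\W_\alpha, C_n, \W_\alpha^{\maj}(q))$.
\end{thm}

The only earlier proof we know is that of \cite[\S\S3--6]{AS18}. It encodes
words by a tree of subsets and multisubsets and follows $\maj$ along the tree to
obtain a product formula. The CSP's for subsets and multisubsets from
\cite{RSW04}, together with a fixed point lemma, then give sieving for a
subgroup of $C_n$. A periodicity argument and an extension lemma pass from that
subgroup to $C_n$.

The proof below has two steps. Lemma~\ref{lem:insertion} shows that inserting a
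new largest letter amounts to the substitution
\[ D' = (I - xA)^{-1} D, \qquad A' = A(I + xyD') \]
of matrices $A$ and $D$ which stand for weak ascents and descents.
Proposition~\ref{prop:scalars} takes determinants of these two equations. One
choice of $A$ and $D$ then gives the theorem. We never compute
$\W_{\alpha,\delta}^{\maj}(q)$, the number of fixed points, or the change in
$\maj$ under an insertion, and we use no $q$-binomial coefficients. We also
assume no earlier CSP, so Theorem~\ref{thm:rsw} follows by summing over
$\delta$. The argument is not bijective, and it does not address the bijection
problem posed at the end of \cite{AS18}.

Several ingredients have earlier sources. Building a word by inserting its
largest letters, and using rotation to control the letter at one end, both come
from \cite[\S5]{AS18}. Recording insertions by substitution rules for ascents
and descents is the grammatical method of Chen and Dumont; see \cite{Che26} for
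a survey which includes noncommutative grammars. For linear words and commuting
variables, Ma \cite{Ma26} expresses the insertion of copies of a largest letter
as a rational substitution. Our substitution is a composite of two maps of the
kind found in quantum cluster mutations, and \eqref{eq:dets} below is a
determinant form of their compatibility with the quantum Frobenius map of Fock
and Goncharov \cite[\S3.4]{FG09}. Finally, comparing a value at a $d$-th root of
unity with a count of objects $d$ times smaller is the viewpoint of Lyndon-like
sieving and $q$-Gauss congruences \cite{ALP19,Gor19,Gos24}. No result from these
papers is needed in the proof.

Section~\ref{sec:comb} fixes notation. Sections~\ref{sec:insertion}
and~\ref{sec:weyl} carry out the two steps, and Section~\ref{sec:CSP} deduces
Theorem~\ref{thm:main}. Section~\ref{sec:orders} is a supplement showing that
the letters may be inserted in any order.

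\section{Combinatorial Background}
\label{sec:comb}

In this section, we set up the statistics on words, following the notation of
\cite{AS18}. A \textit{word} $w = w_1 \cdots w_n$ of length $|w| = n$ has
positive integers as letters. Its \textit{content} $\cont(w)$ lists the number
of $1$'s, $2$'s, and so on. Compositions may have zero parts, and trailing zeros
are ignored.

Reading subscripts modulo $n$, a position $1 \le i \le n$ is a \textit{cyclic
descent} if $w_i > w_{i+1}$, and a \textit{cyclic weak ascent} otherwise. Write
$\CDes(w)$ for the set of cyclic descents and $\cdes(w)$ for their number, which
is $0$ for the empty word. The \textit{major index} $\maj(w)$ is the sum of the
cyclic descents other than $n$. The group $C_n$ acts by
$\sigma_n \cdot w \coloneqq w_n w_1 \cdots w_{n-1}$, and its orbits are
\textit{necklaces}. Rotation shifts the cyclic descents, so
\begin{equation}
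  \label{eq:maj}
  \maj(\sigma_n^j \cdot w) \equiv \sum_{i \in \CDes(w)} (i + j) \pmod n.
\end{equation}

\begin{defn}
  Let $w^{(\ell)}$ be the word left after deleting from $w$ all letters greater
  than $\ell$. The \textit{cyclic descent type} $\CDT(w)$ is the sequence with
  $\ell$-th entry $\cdes(w^{(\ell)}) - \cdes(w^{(\ell-1)})$ for $\ell \ge 1$.
\end{defn}

\begin{ex}
  \label{ex:word}
  The word $w = 133231$ has content $(2,1,3)$, $\CDes(w) = \{3,5\}$, and
  $\maj(w) = 8$. The words $w^{(1)} = 11$, $w^{(2)} = 121$, and $w^{(3)} = w$
  have $0$, $1$, and $2$ cyclic descents, so $\CDT(w) = (0,1,1)$.
\end{ex}

The entries of $\CDT(w)$ are non-negative, because inserting a letter cannot
decrease $\cdes$. A rotation of $w$ induces a rotation of every $w^{(\ell)}$, so
$\W_{\alpha,\delta}$ is $C_n$-stable. An element of $C_n$ of order $d$ fixes $w$
exactly when $w = u^d$ is the concatenation of $d$ copies of a word $u$. Since
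$(u^d)^{(\ell)} = (u^{(\ell)})^d$, we have
\begin{equation}
  \label{eq:power}
  \cont(u^d) = d \cdot \cont(u), \qquad \CDT(u^d) = d \cdot \CDT(u).
\end{equation}

\section{Traces and an Insertion Lemma}
\label{sec:insertion}

In this section, we attach a product of matrices to each word and find a
recursion for the generating function of their traces.

Let $R$ be a ring of formal power series over $\mathbb{C}$. Let
$\bx = (x_1, x_2, \ldots)$ and $\by = (y_1, y_2, \ldots)$ be sequences of
elements of $R$ with zero constant term, such as variables or their powers. Write
$\bx^\alpha \coloneqq \prod_\ell x_\ell^{\alpha_\ell}$, and give each word the
weight $\wt(w) \coloneqq \bx^{\cont(w)} \by^{\CDT(w)}$.

\begin{defn}
  Let $A$ and $D$ be square matrices of the same size over $R$. For a word $w$
  of length $n$, let $P_w(A,D) \coloneqq M_1 M_2 \cdots M_n$, where $M_i = D$ if
  $i \in \CDes(w)$ and $M_i = A$ otherwise. Set
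  \[
    L_m(\bx,\by;A,D) \coloneqq \sum_w \frac{\wt(w)}{|w|} \tr P_w(A,D) \in R,
  \]
  summed over all non-empty words with letters in $\{1, \ldots, m\}$. Thus
  $L_0 = 0$.
\end{defn}

\begin{ex}
  Cut the word of Example~\ref{ex:word} before each letter less than $3$, so
  that $w = 133 \cdot 23 \cdot 1$. Then $P_w = AAD \cdot AD \cdot A$ arises from
  $P_{121} = A \cdot D \cdot A$ by a separate replacement in each factor.
\end{ex}

\begin{lem}
  \label{lem:insertion}
  Let $m \ge 1$, write $x = x_m$ and $y = y_m$, and put
  \begin{equation}
    \label{eq:subst}
    D' \coloneqq (I - xA)^{-1} D, \qquad A' \coloneqq A(I + xyD').
  \end{equation}
  Then
  \[ L_m(\bx,\by;A,D) = L_{m-1}(\bx,\by;A',D') - \log\det(I - xA). \]
\end{lem}

\begin{proof}
  By the identity $\tr\log = \log\det$, the constant words $m \cdots m$
  contribute
  \[ \sum_{n \ge 1} \frac{x^n}{n} \tr A^n = -\log\det(I - xA). \]

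  For every other word $w$, the word $v = w^{(m-1)}$ is non-empty. The quantity
  $\wt(w) \tr P_w$ is constant on the necklace of $w$, since the trace is
  invariant under cyclic shifts of a product. The proportion of that necklace
  which begins with a letter less than $m$ is $|v|/|w|$. We may therefore sum
  only over words beginning with such a letter, provided we replace $1/|w|$ by
  $1/|v|$. For a given $v = v_1 \cdots v_r$, these words are
  \[ w = (v_1 m^{j_1})(v_2 m^{j_2}) \cdots (v_r m^{j_r}),
     \qquad j_1, \ldots, j_r \ge 0, \]
  and $\wt(w) = \wt(v)\, x^{|w| - |v|} y^{\cdes(w) - \cdes(v)}$. The block
  $v_i m^j$ is followed cyclically by $v_{i+1} < m$. Hence $\wt(w) P_w(A,D)$ is
  $\wt(v)$ times an ordered product with one factor for each block $v_i m^j$,
  namely
  \[
    \begin{cases}
      x^j A^j D   & \text{if $v_i > v_{i+1}$ and $j \ge 0$,} \\
      A           & \text{if $v_i \le v_{i+1}$ and $j = 0$,} \\
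      x^j y A^j D & \text{if $v_i \le v_{i+1}$ and $j \ge 1$.}
    \end{cases}
  \]
  Summing over $j$ gives $D'$ at a cyclic descent of $v$, and $A + xyAD' = A'$
  at a cyclic weak ascent. So $v$ contributes
  $\frac{\wt(v)}{|v|} \tr P_v(A',D')$, and the sum over $v$ is
  $L_{m-1}(\bx,\by;A',D')$.
\end{proof}

\section{Weyl Pairs and Determinants}
\label{sec:weyl}

In this section, we show that matrices which commute up to a root of unity can
be replaced in $L_m$ by scalars. Fix $d \ge 1$ and a primitive $d$-th root of
unity $\omega$. Write $\bx^d \coloneqq (x_1^d, x_2^d, \ldots)$, and likewise for
$\by$.

\begin{defn}
  A \textit{Weyl pair} is a pair $(A,D)$ of invertible $d \times d$ matrices
  over $R$ satisfying $AD = \omega DA$.
\end{defn}

Either member $M$ of a Weyl pair is conjugate to $\omega M$, since
$D^{-1}AD = \omega A$ and $ADA^{-1} = \omega D$. The polynomial $\det(I + tM)$
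is therefore unchanged by $t \mapsto \omega t$, so its coefficients of
$t, \ldots, t^{d-1}$ vanish. That is,
\begin{equation}
  \label{eq:charpoly}
  \det(I + tM) = 1 + t^d \det M.
\end{equation}

\begin{prop}
  \label{prop:scalars}
  Let $(A,D)$ be a Weyl pair, and regard $a \coloneqq (-1)^{d-1} \det A$ and
  $b \coloneqq \det D$ as $1 \times 1$ matrices. Then for all $m \ge 0$,
  \begin{equation}
    \label{eq:scalars}
    L_m(\bx,\by;A,D) = L_m(\bx^d,\by^d;a,b).
  \end{equation}
\end{prop}

\begin{proof}
  Both sides vanish for $m = 0$. Let $m \ge 1$, and take $x, y, A', D'$ as in
  Lemma~\ref{lem:insertion}. The matrices $A'$ and $D'$ are invertible because
  $x$ has zero constant term. Since $A$ commutes with $(I - xA)^{-1}$, we have
  $AD' = \omega D'A$. Since $D'$ commutes with $I + xyD'$, it follows that
  $A'D' = \omega D'A'$. So $(A',D')$ is again a Weyl pair.

  Put $a' \coloneqq (-1)^{d-1} \det A'$ and $b' \coloneqq \det D'$. By
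  \eqref{eq:charpoly}, $\det(I - xA) = 1 - x^d a$ and
  $\det(I + xyD') = 1 + x^d y^d b'$. Taking determinants in \eqref{eq:subst}
  gives
  \begin{equation}
    \label{eq:dets}
    b' = (1 - x^d a)^{-1} b, \qquad a' = a(1 + x^d y^d b').
  \end{equation}
  This is the substitution \eqref{eq:subst} for the pair $(a,b)$, with
  $x^d, y^d$ in place of $x, y$. By Lemma~\ref{lem:insertion}, induction on $m$,
  and Lemma~\ref{lem:insertion} again,
  \begin{align*}
    L_m(\bx,\by;A,D)
      &= L_{m-1}(\bx,\by;A',D') - \log\det(I - xA) \\
      &= L_{m-1}(\bx^d,\by^d;a',b') - \log(1 - x^d a) \\
      &= L_m(\bx^d,\by^d;a,b). \qedhere
  \end{align*}
\end{proof}

\section{Sieving with Fixed Content and Cyclic Descent Type}
\label{sec:CSP}

In this section, we apply Proposition~\ref{prop:scalars} to a version of the
classical clock and shift matrices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
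  Fix $k$, and let $d$ be the common order of $\sigma_n^k$ and
  $\omega \coloneqq \omega_n^k$. We must show that
  \begin{equation}
    \label{eq:goal}
    \W_{\alpha,\delta}^{\maj}(\omega) = \#\{u : u^d \in \W_{\alpha,\delta}\}.
  \end{equation}
  Define matrices with rows and columns indexed by $\mathbb{Z}/d$ by
  \[ A_{j-1,j} \coloneqq 1, \qquad D_{j-1,j} \coloneqq \omega^j, \]
  all other entries being $0$. The non-zero entries of $AD$ and $DA$ are
  $(AD)_{j-1,j+1} = \omega^{j+1}$ and $(DA)_{j-1,j+1} = \omega^j$, so $(A,D)$ is
  a Weyl pair. The sign of a $d$-cycle and the product of all $d$-th roots of
  unity both equal $(-1)^{d-1}$, so $a = b = 1$. By \eqref{eq:scalars} and
  \eqref{eq:power},
  \begin{equation}
    \label{eq:master}
    \sum_w \frac{\wt(w)}{|w|} \tr P_w(A,D) = \sum_u \frac{\wt(u^d)}{|u|},
  \end{equation}
  where $w$ and $u$ run over non-empty words in $\{1, \ldots, m\}$. Choose $m$
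  so that $\alpha$ and $\delta$ have at most $m$ parts, and let the $x_\ell$ and
  $y_\ell$ be distinct variables.

  Suppose $|w| = n$. Since $d \mid n$, the $(j,j)$ entry of $P_w(A,D)$ is the
  product of the entries of its factors along the path $j, j+1, \ldots, j+n$. By
  \eqref{eq:maj}, this is
  \[ \prod_{i \in \CDes(w)} \omega^{i+j} = \omega^{\maj(\sigma_n^j \cdot w)}. \]
  As $\W_{\alpha,\delta}$ is $C_n$-stable, each of the $d$ diagonal entries sums
  over $w \in \W_{\alpha,\delta}$ to $\W_{\alpha,\delta}^{\maj}(\omega)$.
  Comparing coefficients of $\bx^\alpha \by^\delta$ in \eqref{eq:master} thus
  gives
  \[
    \frac{d}{n}\, \W_{\alpha,\delta}^{\maj}(\omega)
      = \frac{1}{n/d}\, \#\{u : u^d \in \W_{\alpha,\delta}\},
  \]
  which is \eqref{eq:goal}. Summing over $\delta$ gives the CSP for $\W_\alpha$
  as well.
\end{proof}

\begin{ex}
  For $d = 2$ the matrices are
  $A = \left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$ and
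  $D = \left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$. The
  set $\W_{(4,2),(0,2)}$ consists of the three rotations of $112112$, for which
  $P_w = -I$, and the six rotations of $121112$, for which $P_w = I$. Hence
  $\W_{(4,2),(0,2)}^{\maj}(-1) = -3 + 6 = 3$. This is the number of words fixed
  by $\sigma_6^3$, although each of those words itself contributes $-1$.
\end{ex}

\section{Other Insertion Orders}
\label{sec:orders}

We close with an extension which is not needed for Theorem~\ref{thm:main}. For a
list $\pi = (\pi_1, \ldots, \pi_m)$ of distinct letters and a word $w$ in those
letters, define $\CDT_\pi(w)$ in the same way as $\CDT(w)$, but with
$w^{(\ell)}$ the subword formed by the letters $\pi_1, \ldots, \pi_\ell$.

\begin{thm}
  Let $\alpha = (\alpha_1, \ldots, \alpha_m) \vDash n$, let $\pi$ be any
  ordering of $1, \ldots, m$, and let $\delta$ be a composition. If
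  $V \coloneqq \{w \in \W_\alpha : \CDT_\pi(w) = \delta\}$, then
  $(V, C_n, V^{\maj}(q))$ exhibits the CSP.
\end{thm}

\begin{proof}
  For any list $\pi$ of $m$ distinct letters, define $L_\pi$ like $L_m$, with
  $x_\ell$ marking the letter $\pi_\ell$ and $\by$ marking $\CDT_\pi$. By the
  argument of Section~\ref{sec:CSP}, it suffices to prove \eqref{eq:scalars} for
  $L_\pi$, for all $\bx$, $\by$ and all Weyl pairs. We induct on $m$. If $\pi_m$
  is the largest letter of $\pi$, the proofs of Lemma~\ref{lem:insertion} and
  Proposition~\ref{prop:scalars} give the inductive step without change.

  We can reach this case by repeatedly renaming the smallest letter, say
  $\pi_s$, so that it becomes the largest. Consider one such renaming. Rotate
  $w$, if possible, to begin with a letter other than $\pi_s$. A maximal string
  of $j \ge 1$ copies of $\pi_s$, together with the letter before it, contributes
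  $DA^j$ to $P_w$ before the renaming and $A^j D = \omega^j DA^j$ after it. The
  other factors do not change. Thus renaming preserves $\cdes$ on all words, and
  hence preserves $\CDT_\pi$ and the right side of \eqref{eq:scalars}. It
  multiplies $\tr P_w(A,D)$ by $\omega^c$, where $c$ is the number of copies of
  $\pi_s$ in $w$. This also holds for $w = \pi_s^c$, because
  $\tr A^c = \tr (\omega A)^c$. So the effect on the left side of
  \eqref{eq:scalars} is to replace the argument $x_s$ by $\omega x_s$. As this
  leaves $\bx^d$ unchanged, the assertions before and after the renaming are
  equivalent.
\end{proof}

\end{document}
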